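\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Q.E.D. by deformation to constant moduli]
{Q.E.D. for special surfaces\\ by deformation to constant moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catanese proved that complex algebraic surfaces with the same Kodaira
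dimension $\kappa\le 1$ are equivalent under birational maps, algebraic
deformations and quasi-\'etale morphisms, and he proved the analogue for
K\"ahler surfaces. We give a simpler proof. A patching argument shows that
every projective surface with $\kappa=1$ can be deformed algebraically, up to
birational maps, to a nodal quotient of a product of curves. The multiple
fibres are carried along, so no exceptional case arises. We need neither the
classification of deformation types of elliptic surfaces nor
Ogg--Shafarevich theory.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the main theorems of
\cite{Ca}. They concern the following equivalence relations, introduced in
that paper. We work over $\C$.

\begin{df}
\emph{A.Q.E.D.-equivalence}, written $X\sim Y$, is the equivalence relation on
complete varieties with canonical singularities generated by
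\begin{enumerate}
\item birational maps;
\item flat proper algebraic families over a connected base, all of whose
fibres have canonical singularities;
\item quasi-\'etale morphisms, that is, surjective morphisms which are \'etale
outside a subset of codimension at least $2$ of the source.
\end{enumerate}
We write $X\approx Y$ for the relation generated by (1) and (2) alone. Using
compact complex spaces, bimeromorphic maps and complex analytic families in
(1)--(3), one obtains \emph{$\C$-Q.E.D.-equivalence}.
\end{df}

\begin{teo}[{\cite[Theorem 1.5]{Ca}}]\label{algebraic}
Smooth complete algebraic surfaces with the same Kodaira dimension
$\kappa\le1$ are A.Q.E.D.-equivalent.
\end{teo}

\begin{teo}[{\cite[Theorem 1.3, Corollary 1.4]{Ca}}]\label{kaehler}
Compact K\"ahler surfaces with the same Kodaira dimension $\kappa\le1$ are
$\C$-Q.E.D.-equivalent. The same holds for smooth compact complex surfaces
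with even first Betti number.
\end{teo}

The difficulty lies in the case $\kappa=1$. The proof in \cite{Ca}, which is
the only one we know (see also \cite[Theorem 36]{BCP}), removes the multiple
fibres by means of orbifold fundamental groups. It then appeals to the
classification of deformation types of elliptic surfaces
\cite[Theorem I.7.6]{FM}, to Seiler's theorems on their moduli \cite{Se}, and
to Kodaira's description of the algebraic surfaces with a given Jacobian.
Fibrations over $\PP^1$ with one or two multiple fibres are exceptional. They
need a second argument, with coverings of open surfaces and the
Ogg--Shafarevich criterion for the algebraicity of logarithmic transforms.

We use none of these results. Instead we prove directly the following
statement, which has no exceptions.

\begin{teo}\label{constant}
Let $S$ be a smooth projective surface with $\kappa(S)=1$. Then
$S\approx (C\times E)/G$, where $C$ has genus at least $2$, $E$ has genus $1$,
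the finite group $G$ acts faithfully on both curves, and the quotient by the
diagonal action has at most nodes.
\end{teo}

\noindent{\bf The main idea.} Cut $S$ into two pieces lying over open Riemann
surfaces, and deform the pieces separately, with matching Jacobians. Each piece
has $H^2(\hol)=0$, so a polarization of $S$ follows both deformations. A
polarized curve of genus $1$ has finitely many automorphisms, so the
polarization tells us how to glue the pieces back together. The new surfaces
are then projective by construction.

\smallskip
This allows us to vary the Weierstrass equation $y^2=z^3+az+b$ of the Jacobian.
We make the zeros of $b$ simple, let $a$ tend to $0$, and bring the zeros of
$b$ together in triples.

Several ingredients are borrowed. Regluing elliptic fibrations by translations
is Kodaira's technique \cite{Ko1}, and the finiteness just mentioned also
underlies \cite{Se}. Perturbations of singular fibres like those in Step I
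below were used, without polarizations, by Kas \cite{Ka} and Moishezon
\cite{Mo}. Lemma \ref{projective} is an easy case of \cite[Theorem 28]{Kol}; we
prove it by the reflection argument familiar from K3 surfaces. Step IV is the
usual description of isotrivial fibrations, cf.\ \cite{Ser}. The use of
diagonal actions to produce quasi-\'etale maps, and the short arguments for
$\kappa\le0$, are essentially those of \cite{Ca}.

\section{Notation and classical tools}

A \emph{properly elliptic surface} will mean a minimal smooth projective
surface $S$ with $\kappa(S)=1$. We recall some basic facts from
\cite[Chapter V]{BHPV} and \cite{Mi}. There is an elliptic fibration
$f:S\to B$, with general fibre $F$, and $K_S=\delta F$ in $H^2(S,\Q)$ with
$\delta>0$. We write $S_U=f^{-1}(U)$. The Jacobian fibration $J\to B$ is the
minimal resolution of a surface
$$y^2=z^3+az+b,\qquad a\in H^0(B,L^4),\quad b\in H^0(B,L^6),$$
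with discriminant $4a^3+27b^2\not\equiv0$ and $j$-invariant
$1728\cdot 4a^3/(4a^3+27b^2)$. We call $(L,a,b)$ the \emph{data} of $S$. They
are \emph{minimal}: at each point $\ord a<4$ or $\ord b<6$. Minimal data define
a surface with only rational double points, which are the canonical surface
singularities.

A multiple fibre of $S$ has type ${}_mI_k$, and the corresponding fibre of $J$
has type $I_k$. If $k>0$, then $j$ has a pole there. If $k=0$, let $\Delta$ be
a small disc centred at the image of the fibre, with coordinate $x$, and let
$\Delta'\to\Delta$ be the cover $x=s^m$. Then
\begin{equation}\label{multiple}
S_\Delta\cong (\Delta'\times_\Delta J_\Delta)/\mu_m ,
\end{equation}
where a generator of $\mu_m$ rotates $s$ and translates by a section of
$J_\Delta$ of order $m$.

We also use three general facts about surfaces.

\smallskip
\noindent{\bf (A) Simultaneous resolution} (\cite[Theorem 4.28]{KM},
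\cite{Ar}). A one-parameter deformation of a rational double point has a
simultaneous minimal resolution after a base change $t\mapsto t^N$. Hence, after
a finite base change, a flat projective family of surfaces with rational double
points over a smooth algebraic curve has an analytic simultaneous minimal
resolution. (Resolve the generic fibre, and use the local statement at the
finitely many remaining fibres.)

\smallskip
\noindent{\bf (B) Elementary modifications} (\cite[\S7]{BR}, \cite[\S5]{Re}).
Let $\X\to T$ be a smooth proper family of surfaces over a disc, let
$C\subset X_0$ be a $(-2)$-curve, and let $H\in\Pic X_0$ extend to $\X$. After
shrinking $T$, there is a smooth proper family with the same fibres to which
$H+(H\cdot C)C$ extends. (If $C$ moves with $t$, twist by the divisor it sweeps
out. Otherwise flop $C$.)

\smallskip
\noindent{\bf (C) Vanishing and base point freeness}
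(\cite[Theorems 2.64, 3.3]{KM}). If $A$ is a nef divisor on a smooth projective
surface and $A-K$ is nef and big, then $H^1(kA)=0$ for all $k\ge1$, and $|kA|$
is base point free for $k\gg0$.

\section{Patching deformations of elliptic surfaces}

We first show that an analytic family is as good as an algebraic one, provided
that it carries a line bundle of positive degree on the elliptic curves.

\begin{lem}\label{projective}
Let $\pi:\X\to T$ be a smooth proper family of elliptic surfaces over a disc,
and let $\HH\in\Pic\X$. Assume that on each $X_t$ we have $\HH\cdot F>0$ and
$K=\delta F$ in rational cohomology, with $\delta>0$. Then the $X_t$ are
properly elliptic, and $X_t\approx X_{t'}$ for all $t,t'\in T$.
\end{lem}

\begin{proof}
Since $T$ is connected, it suffices to work near an arbitrary point, say $0$.
Put $H=\HH|_{X_0}$. As $K^2=0$ and $H\cdot K>0$, adding a multiple of
$K_{\X/T}$ to $\HH$ makes $H^2$ and $\chi(H)$ positive. So $X_0$ is projective
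\cite[IV.6.2]{BHPV}, hence properly elliptic. Moreover $H$ is effective, since
$(K-H)\cdot F<0$ gives $h^2(H)=0$.

If $H\cdot C<0$ for a component $C$ of a fibre, then this fibre is reducible
and $C$ is a $(-2)$-curve. Use (B) to replace $H$ by $H+(H\cdot C)C$. This
preserves $H^2$, $\chi(H)$ and $H\cdot F$, so $H$ stays effective, while its
degree with respect to a fixed ample divisor drops. After finitely many steps,
$H$ is therefore negative only on horizontal curves, and on finitely many of
them. Adding another multiple of $K$ makes $H$ nef and big.

Let $\A=\HH\otimes K_{\X/T}$ and $A=H+K$. By (C), all sections of $kA$ extend
to a neighbourhood of $X_0$, and a power of $\A$ is relatively generated there.
So, near $0$, the family $\Y=\operatorname{Proj}_T\bigoplus_k\pi_*\A^k$ is flat
and projective, with $Y_0=\operatorname{Proj}\bigoplus_kH^0(X_0,kA)$. The
curves contracted by $X_0\to Y_0$ have $A\cdot C=0$, hence $K\cdot C=0$. Thus
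$Y_0$ has only rational double points, and so do the nearby $Y_t$. The maps
$X_t\to Y_t$ have connected fibres, so they are birational.

Finally, $\Y$ maps a disc to the Zariski open subset of a Hilbert scheme which
parametrizes surfaces with rational double points. The image lies in one
connected component, and the universal family over it is as required in (2).
\end{proof}

In the rest of this section $f:S\to B$ is properly elliptic.

\begin{df}
Let $U\subsetneq B$ be open and let $T$ be a disc. A \emph{deformation of $S$
over $U$} is a proper holomorphic map $g:\Y\to U\times T$ from a complex
manifold, such that each $Y_t\to U$ is an elliptic fibration, $Y_0=S_U$, and
$\Y\to T$ is a differentiable fibre bundle.
\end{df}

When $U$ is a disc and $\Y\to T$ is a submersion, the last condition holds
after shrinking $U$ and $T$, by Ehresmann's theorem.

\begin{prop}[Patching]\label{patch}
Let $\BB\to T$ be a smooth proper family of curves over a disc, with $B_0=B$.
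Suppose that $\BB$ is covered by two open sets $V_i\cong U_i\times T$ (over
$T$), and that $V=V_1\cap V_2$ deformation retracts onto $U_1\cap U_2$. Let
$g_i:\Y_i\to V_i$ be deformations of $S$ over $U_i$, smooth over $V$. Suppose
that their Jacobians are identified over $V$, by an isomorphism which is the
identity for $t=0$.

Then $\Y_1$ and $\Y_2$ can be glued over $V$, compatibly with this
identification, to a family of properly elliptic surfaces $X_t\approx S$.
\end{prop}

\begin{proof}
Let $H$ be ample on $S$, and put $n=H\cdot F$. Since $V_i$ is Stein and the
fibres of $g_i$ are curves, $H^2(\Y_i,\hol)=0$. By the exponential sequence,
$$\Pic\Y_i\to H^2(\Y_i,\Z)=H^2(S_{U_i},\Z)$$
is onto. By the sequence
$0\to\hol\xrightarrow{t}\hol\to\hol_{S_{U_i}}\to0$, so is
$H^1(\Y_i,\hol)\to H^1(S_{U_i},\hol)$. Hence $H|_{S_{U_i}}$ extends to a line
bundle $\HH_i$ on $\Y_i$.

For $v\in V$, consider the isomorphisms $g_1^{-1}(v)\to g_2^{-1}(v)$ which
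induce the given identification of Jacobians. They differ by translations, and
translation by $w$ changes a line bundle of degree $n$ by $nw$. So exactly
$n^2$ of them carry the class of $\HH_1$ to that of $\HH_2$, and these form an
unramified covering of $V$. The identity of $S$ is a section of this covering
over $U_1\cap U_2$, and therefore extends to a section over $V$. Gluing by this
section gives a smooth proper family $\X\to T$ with $X_0=S$.

On the overlap, $\HH_1$ and $\HH_2$ differ by a line bundle pulled back from
$V$. This bundle is trivial, because $V$ is Stein and $H^2(V,\Z)=0$. So the
$\HH_i$ glue to a line bundle on $\X$. The relation $K=\delta F$ is topological
and passes from $X_0$ to every $X_t$. Now apply Lemma \ref{projective}.
\end{proof}

Pieces to be patched can be obtained from the Jacobian.

\begin{lem}\label{pieces}
Let $\J\to U\times T$ be a deformation of $J$ over $U$, together with its zero
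section. There is a deformation of $S$ over $U$ with Jacobian $\J$ in each of
the following cases:
\begin{enumerate}
\item[(i)] $U$ is a disc or the complement of a nonempty finite set, and $S_U$
has no multiple fibres;
\item[(ii)] $U$ is a disc as in \eqref{multiple}, and $\J\to U\times T$ is
smooth.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Each fibre has a reduced component, so there are sections near the finitely
many critical values of $f$. They extend to a differentiable section over $U$,
since $U$ is not compact and the fibres are connected. Its dual class in
$H^2(S_U,\Z)$ comes from a line bundle, as $H^2(S_U,\hol)=0$. This bundle has
degree $1$ on $F$, and it has a nonzero section because $U$ is Stein. The
horizontal part of the zero divisor is a holomorphic section of $S_U\to U$.
Thus $S_U\cong J_U$, and we can take $\J$ itself.

(ii) The section of order $m$ in \eqref{multiple} extends over $U\times T$,
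which is simply connected. Take $(\Delta'\times_\Delta\J)/\mu_m$.
\end{proof}

We shall use patching in two ways, one global and one local.

\begin{cor}\label{global}
Let $P\subset B$ be a nonempty finite set containing the images of the multiple
fibres. Consider an algebraic family of minimal data on $B$, parametrized by a
smooth connected curve, whose discriminants vanish at no point of $P$. If one
member belongs to $S$, then every member belongs to a properly elliptic surface
$S'\approx S$.
\end{cor}

\begin{proof}
After a finite base change, (A) gives a smooth family $\J$ of Jacobian
surfaces. Restrict it to a relatively compact disc $T$ containing the two
parameters in question, for instance a thin neighbourhood of an arc joining
them. Let $U_1=B\setminus P$. Let $U_2$ be a union of small disjoint discs
around the points of $P$, such that $\J$ is smooth over $U_2\times T$. By
Ehresmann's theorem, $\J$ restricts to deformations of $J$ over $U_1$ and
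$U_2$. Apply Lemma \ref{pieces}, and then Proposition \ref{patch} with
$\BB=B\times T$.
\end{proof}

\begin{cor}\label{local}
Assume that $j$ is not constant, and let $\Y$ be a deformation of $S$ over a
disc centred at $p\in B$. For small $t$, the part of $S$ over a small disc
around $p$ can be replaced by the corresponding part of $Y_t$ so as to give a
properly elliptic surface $S'\approx S$.
\end{cor}

\begin{proof}
Scale the coordinate $x$ at $p$ so that over $0<|x|\le3$ the fibres are smooth,
$j\ne0,1728$ and $dj\ne0$. Let $j_t$ be the $j$-invariant of $Y_t$. For small
$t$, the implicit function theorem gives embeddings $\varphi_t$ of a
neighbourhood of $\{1\le|x|\le2\}$ into the disc, holomorphic in $(x,t)$, with
$\varphi_0=\mathrm{id}$ and $j_t\circ\varphi_t=j$. Put
$U_1=B\setminus\{|x|\le1\}$ and $U_2=\{|x|<2\}$. Form $\BB$ by gluing
$U_1\times T$ to $U_2\times T$ through $(x,t)\mapsto(\varphi_t(x),t)$. The
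overlap $V$ is a family of annuli.

Take the constant deformation over $U_1$, and $\Y$ over $U_2$. Over $V$ their
Jacobians have the same $j$-invariant, different from $0$ and $1728$. So the
isomorphisms between them form an unramified double cover of $V$, and the
identity at $t=0$ extends. Proposition \ref{patch} applies.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{constant}]
We may assume that $S$ is minimal. In each of the first three steps we replace
$S$ by a properly elliptic surface $S'\approx S$. If $j$ is constant, we begin
with Step III.

\medskip
\noindent{\bf Step I.} \emph{We arrange that all multiple fibres have type
${}_mI_0$, and that the zeros of $b$ are simple and do not lie under multiple
fibres.}

By Corollary \ref{local} we can treat one fibre at a time, by a local
deformation.

For a multiple fibre ${}_mI_k$ with $k>0$, we smooth the nodes in the usual
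way. Near each node choose coordinates $|u|,|v|<1$ with $f=(uv)^m$. Over the
disc $|x|<\varepsilon^m$, replace the chart $\{|uv|<\varepsilon\}$ by
$\{|uv+t|<\varepsilon\}$, fibred by $(uv+t)^m$; here $\varepsilon,|t|<1/8$.
Attach it to the rest of the surface by
$$(u,v)\mapsto(u,v+t/u)\ \text{ for }|u|>\tfrac12,\qquad
(u,v)\mapsto(u+t/v,v)\ \text{ for }|v|>\tfrac12 .$$
These maps respect the fibrations. For $t\ne0$ the fibre over $0$ has type
${}_mI_0$, and the other fibres are reduced.

Having removed these fibres, let $p$ be a zero of $b$. Near $p$, deform $(a,b)$
to $(a,b+t)$. By (A) and Lemma \ref{pieces}, this is induced, after a base
change, by a deformation of $S$ over a small disc. For small $t\ne0$, the zeros
of $b+t$ in that disc are simple and different from $p$.

\medskip
\noindent{\bf Step II.} \emph{We make $j$ constant.}

Let $P$ consist of the images of the multiple fibres and one general point. The
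data $(L,\lambda a,b)$ are minimal for all $\lambda\in\C$, since $b$ has simple
zeros. By Step I their discriminant has no zero in $P$ for $\lambda=0$ and
$\lambda=1$. So this holds for all but finitely many $\lambda$, which we
discard. Corollary \ref{global} gives a surface with data $(L,0,b)$.

\medskip
\noindent{\bf Step III.} \emph{We keep $j$ constant and make all singular
fibres of $J$ of type $I_0^*$.}

If $j\ne0,1728$, then $a^3/b^2$ is a nonzero constant. By minimality
$(\ord a,\ord b)=(2,3)$ at each singular fibre, so there is nothing to do.

Otherwise only one of $a,b$ is nonzero. Call it $h\in H^0(L^{2e})$, where $e=2$
or $3$, and put $d=\deg L$. Choose $P$ as before. Since $j$ has no poles, $J$ is
smooth over $P$, so $h$ has no zero in $P$. The pairs $(L',h')$ with
$\deg L'=d$ and $h'\in H^0(L'^{\,2e})$ without zeros in $P$, taken up to
isomorphism, form a finite \'etale cover of $\Sym^{2ed}(B\setminus P)$. Indeed,
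this cover is the pull-back of $\Pic^dB\to\Pic^{2ed}B$. The connected component
of $(L,h)$ is thus irreducible, and contains a pair with
$\operatorname{div}h'=eD$, where $D$ is reduced of degree $2d$. This pair gives
minimal data whose singular fibres have type $I_0^*$.

Join the two pairs by an irreducible curve and normalize it. After deleting
finitely many other points, it parametrizes a family of minimal data. Apply
Corollary \ref{global}.

\medskip
\noindent{\bf Step IV.} \emph{Now $S$ is birational to a quotient as in the
theorem.}

Polarize the smooth fibres by an ample line bundle on $S$. They are all
isomorphic to one polarized curve $E$ of genus $1$, whose automorphism group is
finite. The polarized isomorphisms from $E$ to the fibres form a principal
bundle for this group over a Zariski open subset of $B$. Take a connected
component, with stabilizer $G$ and smooth completion $C$. Then $G$ acts
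faithfully on $C$ and on $E$, and $S$ is birational to $(C\times E)/G$.

Suppose that $\gamma\in G\setminus\{1\}$ fixes a point of $C\times E$. As it
fixes a point of $C$, it is a power of a local monodromy. By Step III it acts
on $H_1(E)$ as $\pm1$. As it fixes a point of $E$, it is not a translation. So
$\gamma$ is an involution, and acts as $-1$ on both tangent lines. Hence the
quotient has only nodes, and the quotient map is quasi-\'etale. In particular
$\kappa(C\times E)=\kappa(S)=1$, so $C$ has genus at least $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraic}]
Smooth complete surfaces are projective, and we may take $S$ minimal. We use the
Enriques classification. We also use that the curves of a given genus are the
fibres of one algebraic family over a connected base, and likewise the
principally polarized abelian surfaces. Fix an elliptic curve $E_0$ and a curve
$C_2$ of genus $2$.

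\medskip
\noindent\underline{$\kappa=1$.} By Theorem \ref{constant},
$S\sim C\times E$ with $g(C)\ge2$. Deform $E$ to $E_0$, and $C$ to a connected
\'etale cover of $C_2$ of degree $g(C)-1$. Thus $S\sim C_2\times E_0$.

\medskip
\noindent\underline{$\kappa=0$.} After an \'etale cover, $S$ is abelian or K3.
An abelian surface is isogenous to a principally polarized one, so it is
equivalent to $E_0\times E_0$.

A projective K3 surface has a primitive ample class, of square $2d$ say. The K3
surfaces with at most rational double points and a primitive ample class of
square $2d$ are the fibres of one algebraic family over a connected base. This
is a standard consequence of the Torelli theorem \cite[Chapters 5, 6]{Hu}, used
also in \cite{Ca}. The minimal resolution of $(E_0\times E_0)/\pm1$ has an
elliptic fibration with a section $\sigma$, and $\sigma+(d+1)F$ is primitive and
nef, of square $2d$. So a birational model of this Kummer surface occurs in the
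family, and
$$S\approx(E_0\times E_0)/\pm1\ \sim\ E_0\times E_0 .$$

\medskip
\noindent\underline{$\kappa=-\infty$.} Here $S$ is birational to
$C\times\PP^1$, and we may deform $C$ to a double cover $y^2=p(x)$ of $\PP^1$.
The involution $(x,y,z)\mapsto(x,-y,-z)$ of $C\times\PP^1$ has isolated fixed
points. The quotient is nodal, with function field $\C(x,yz)$. Thus
$S\sim\PP^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kaehler}]
A compact complex surface with even first Betti number, in particular a
K\"ahler surface, is a deformation of an algebraic surface
\cite[Theorem 25]{Ko2}. The plurigenera of surfaces are invariant under
deformation \cite{Ii}. So the assertion follows from Theorem \ref{algebraic}.
\end{proof}

\section{Final remarks}

1) In the introduction of \cite{Ca}, deformation to constant moduli is set
aside for fibrations over $\PP^1$ with one or two multiple fibres. It may
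therefore help to see quotients of this kind. Given coprime $m_1,m_2\ge1$ and
$\chi\ge1$, let $G$ be the dihedral group generated by $-1$ and a translation
of order $m_1m_2$ of $E$. Choose translations of orders $m_1,m_2$ and $2\chi$
elements of the form $w\mapsto c-w$ in $G$, with total product $1$. They are
the local monodromies of a connected $G$-cover $C\to\PP^1$. The minimal
resolution of $(C\times E)/G$ has $2\chi$ fibres of type $I_0^*$, and two
fibres of multiplicities $m_1,m_2$.

2) The proof of Proposition \ref{patch} is transcendental. It says nothing
about the A.Q.E.D. problem in positive characteristic raised in \cite{Ca}.

\end{document}
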